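\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Mixing time of data augmentation in nonparametric Bayesian inference for discretely observed diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the speed of the data augmentation Gibbs sampler for nonparametric drift estimation from low-frequency observations of a reversible diffusion on the $d$-dimensional torus. Suppose there are $n$ observations, the potential has Sobolev smoothness $\alpha>\max(d,2+d/2)$, and the Gaussian prior is tuned to this smoothness. Then the number of iterations needed to reach the posterior from a warm start, up to a polynomially small error in total variation, is of exact order $n^{2/(2\alpha+d)}\log n$. The upper bound holds for an explicit initialization and does not depend on the truncation level of the prior. It follows that the posterior can be sampled in polynomial time. The proof rests on a general entropy inequality for data augmentation.
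\end{abstract}

\section{Introduction}

Consider the diffusion model
\begin{equation}\label{eq:sde}
\dd X_t=\nabla V(X_t)\,\dd t+\dd W_t,\qquad t\ge0,
\end{equation}
on the torus $\T^d$, where $W$ is a standard Brownian motion and the potential $V$ is unknown. We observe $X_0,X_\Delta,\ldots,X_{n\Delta}$ for a fixed $\Delta>0$. If $p_V$ is the transition density over time $\Delta$, then a prior $\Pi$ on $V$ leads to the posterior
\begin{equation}\label{eq:post}
\Pi_n(\dd V)\propto e^{\ell_n(V)}\,\Pi(\dd V),\qquad
\ell_n(V)=\sum_{i=1}^n\log p_V(X_{(i-1)\Delta},X_{i\Delta}).
\end{equation}

There is no closed formula for $p_V$. The standard remedy is data augmentation, which alternates between drawing the unobserved path given $V$ and drawing $V$ given the completed path. It was introduced for parametric diffusions by Elerian \textit{et al.}~\cite{ECS}, Eraker~\cite{Era} and Roberts and Stramer~\cite{RS}. Nonparametric versions are due to Papaspiliopoulos \textit{et al.}~\cite{PPRS} and van der Meulen \textit{et al.}~\cite{MSZ}.

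The prospect of such algorithms led van der Meulen and van Zanten~\cite{MZ} to study the nonparametric posterior for scalar diffusions. They proved consistency and pointed to two further problems: rates of contraction, and computation. On the first there has been much progress. Gugushvili and Spreij~\cite{GS} extended consistency to higher dimensions. Nickl and S\"ohl~\cite{NS} obtained, up to logarithms, the scalar minimax rates of Gobet \textit{et al.}~\cite{GHR}. Rates in multidimensional models were proved by Nickl~\cite{N} and Alberti \textit{et al.}~\cite{ABJN}.

Less is known about the second problem. Giordano and Wang~\cite{GW} developed algorithms that evaluate the likelihood and its gradient by PDE methods. Nickl and Wang~\cite{NW} proved polynomial bounds for Langevin algorithms in a nonlinear regression model. Ascolani and Zanella~\cite{AZ} analysed Gibbs samplers with a fixed number of global parameters. Ascolani \textit{et al.}~\cite{ALZ} treated jointly log-concave targets, and Lee and Zhang~\cite{LZ} treated data augmentation in regression. To our knowledge, no bound on the mixing time of data augmentation is available for a nonparametric diffusion model.

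In this paper we find this mixing time. Let the true potential have smoothness $\alpha$, and put
\[
J=n^{1/(2\alpha+d)}.
\]
This is the highest frequency that the data resolve. Our main result (Theorem~\ref{thm:main}) says that the sampler converges at the geometric rate $e^{-ct/J^2}$ from a simple data-based initialization, and that the factor $J^2$ cannot be improved. Thus the algorithm is polynomial in every dimension, but it necessarily slows down as the sample grows.

The factor $J^2$ has a simple explanation. The Fisher information in a direction $h$ is of order $n\|h\|_2^2$ for the observed data and of order $n\|\nabla h\|_2^2$ for the completed data. At frequency $J$, only a fraction $J^{-2}$ of the complete information is observed. For Gaussian targets such a fraction is known to determine the speed of data augmentation, cf.\ Liu \textit{et al.}~\cite{LWK}. We show that the same principle holds non-asymptotically, in relative entropy, for any strongly log-concave target and any kind of latent variable (Theorem~\ref{thm:general}). The proof uses the localization method of Chen and Eldan~\cite{CE}; the case of a Gaussian latent variable is due to Chen \textit{et al.}~\cite{CCSW}. To apply the theorem we show that the posterior is strongly log-concave on a set that carries almost all of its mass. This strategy comes from~\cite{NW}.

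Section~\ref{sec:setup} describes the model and the sampler. The main results are stated in Section~\ref{sec:mix}, and Section~\ref{sec:ex} treats initialization and implementation. Sections~\ref{sec:pf1} and~\ref{sec:pf2} contain the proofs, and Section~\ref{sec:end} some concluding remarks. The Appendix gives the estimates for $p_V$ that we need.

\subsection{Notation}

\noindent$\T^d=\mathbb R^d/\mathbb Z^d$; $\nabla^2$: the Laplacian.

\noindent$(e_k)_{k\in\mathbb Z^d}$: the real trigonometric orthonormal basis of $L^2(\T^d)$, with $e_0=1$; $h_k=\int he_k$.

\noindent$H^r$: Sobolev space, with $\|h\|_{H^r}^2=\sum_k\max(1,|k|)^{2r}h_k^2$.

\noindent$E_K$: the span of the $e_k$ with $0<|k|\le K$.

\noindent$h_{\le J}$: the projection of $h$ on $E_J$; $h_{>J}=\sum_{|k|>J}h_ke_k$.

\noindent$\KL(P,Q)=\int\log(\dd P/\dd Q)\,\dd P$; $\|P-Q\|_\TV=\sup_A|P(A)-Q(A)|$.

\noindent$D^jF(V)[h_1,\ldots,h_j]$: derivative of order $j$ with respect to $V$.

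\noindent$c,C$: positive constants that may change from line to line.

\section{Setup}\label{sec:setup}

\subsection{Description of the diffusion model}

All potentials belong to $C^2(\T^d)$ and are normalized by $\int V=0$. The diffusion \eqref{eq:sde} has generator $L_V=\frac12\nabla^2+\nabla V\cdot\nabla$. It is reversible with respect to the density $\mu_V=e^{2V}/\int e^{2V}$. We put
\[
q_V=\tfrac12\bigl(\nabla^2V+|\nabla V|^2\bigr).
\]
Let $\phi(x,y)$ be the transition density of Brownian motion on $\T^d$ over time $\Delta$, and let $\mathbb W^{x,y}$ be the law of the corresponding bridge $B$ from $x$ to $y$. By Girsanov's theorem and It\^o's formula,
\begin{equation}\label{eq:FK}
p_V(x,y)=e^{V(y)-V(x)}\phi(x,y)\int\exp\Bigl(-\int_0^\Delta q_V(B_t)\,\dd t\Bigr)\dd\mathbb W^{x,y}.
\end{equation}
The bridge of \eqref{eq:sde} from $x$ to $y$ has a law $T_V^{x,y}$ whose density with respect to $\mathbb W^{x,y}$ is proportional to $\exp(-\int_0^\Delta q_V(B_t)\dd t)$. This density and $p_V$ are bounded above and away from zero, uniformly on bounded subsets of $C^2$.

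\subsection{Statistical model and Bayes procedure}

Throughout we assume that
\begin{equation}\label{eq:alpha}
\alpha>\max(d,\,2+d/2).
\end{equation}
The data come from the stationary diffusion with a potential $V_0\in H^\alpha$, and $\PP_0$ denotes their law. The prior $\Pi$ is the law of
\[
J^{-d/2}\sum_{0<|k|\le K}|k|^{-\alpha}\xi_ke_k,
\]
where the $\xi_k$ are independent standard normal variables. The truncation level $K=K_n$ is any finite number with $K\ge J$. Rescaled Gaussian priors of this kind are used in \cite{GR,N,GW}. The posterior $\Pi_n$ is the measure \eqref{eq:post} on $E_K$. It contracts around $V_0$ in $L^2$ at the usual nonparametric rate $J^{-\alpha}=n^{-\alpha/(2\alpha+d)}$, see Lemma~\ref{lem:start}.

\subsection{The Gibbs sampler}

One iteration from the current state $V\in E_K$ consists of two steps.
\begin{itemize}
\item[(i)] Draw a path $(X_t:t\le n\Delta)$ through the observations from $T_V=\bigotimes_{i=1}^nT_V^{X_{(i-1)\Delta},X_{i\Delta}}$.
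\item[(ii)] Draw the new state from the conditional law of $V$ given this path.
\end{itemize}
By \eqref{eq:FK}, the law in step (ii) is Gaussian. Its density on $E_K$ is proportional to $\exp(v(h)-\frac12Q(h))$, where
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(h)&=J^d\|h\|_{H^\alpha}^2+\int_0^{n\Delta}|\nabla h(X_t)|^2\dd t,\\
v(h)&=h(X_{n\Delta})-h(X_0)-\frac12\int_0^{n\Delta}\nabla^2h(X_t)\,\dd t.
\end{aligned}
\end{equation}
We write $G$ for the resulting Markov kernel on $E_K$. It depends on the data and is reversible with respect to $\Pi_n$.

\section{Mixing}\label{sec:mix}

We start with a result on data augmentation in general. Let $\pi$ be a probability measure on a finite-dimensional Euclidean space with norm $\|\cdot\|$, and let $\theta\mapsto T_\theta$ be a Markov kernel into a Polish space. The \emph{data augmentation kernel} of $(\pi,T)$ first draws $x$ from $T_\theta$. It then draws the new state from the conditional law of $\theta$ given $x$ under $\pi(\dd\theta)T_\theta(\dd x)$.

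We call $\pi$ \emph{$\kappa$-strongly log-concave} if it has a density proportional to $\exp(-U(\theta)-\kappa\|\theta\|^2/2)$, where $U$ is convex and may take the value $+\infty$.

\begin{theorem}\label{thm:general}
Suppose that $\pi$ is $\kappa$-strongly log-concave and that, for some $\Lambda\ge\kappa$,
\begin{equation}\label{eq:channel}
\KL(T_\theta,T_{\theta'})\le\frac\Lambda2\|\theta-\theta'\|^2
\end{equation}
for all $\theta,\theta'$ in the support of $\pi$. Then the data augmentation kernel $G$ of $(\pi,T)$ satisfies, for every probability measure $\nu$,
\[
\KL(\nu G,\pi)\le\Bigl(1-\frac{\kappa}{4\Lambda}\Bigr)\KL(\nu,\pi).
\]
\end{theorem}

Here $\kappa$ is a lower bound for the observed information, and $\Lambda$ is an upper bound for the missing information. Nothing else is required of the latent variable, which in our application is a path. The order $\kappa/\Lambda$ is sharp. Indeed, if $\pi=N(0,1/\kappa)$ and $T_\theta=N(\theta,1/\Lambda)$, then the chain is an autoregression with coefficient $\Lambda/(\kappa+\Lambda)$.

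For the diffusion model we need to specify how the sampler is started.

\begin{df}\label{df:start}
A \emph{pilot estimator} is a statistic $\hat V$ with values in $E_J$ such that $\|\hat V-V_0\|_2=O_{\PP_0}(J^{-\alpha})$. Given the data, $\nu_n$ denotes the law of $\hat V+Z$, where
\[
Z=\sum_{0<|k|\le K}\bigl(n+J^d|k|^{2\alpha}\bigr)^{-1/2}\xi_ke_k
\]
and the $\xi_k$ are independent standard normal variables.
\end{df}

An explicit pilot estimator is given in Example~\ref{ex:pilot}. The following theorem is our main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:alpha} and let $V_0\in H^\alpha$. There exist $c,C>0$, depending only on $d,\alpha,\Delta$ and $V_0$, such that the following statements hold with $\PP_0$-probability tending to one.
\begin{itemize}
\item[(i)] Let $\nu=\nu_n$, or let $\nu$ be any probability measure with $\nu\le2\Pi_n$. Then
\[
\|\nu G^t-\Pi_n\|_\TV\le J^de^{-ct/J^2}+e^{-cJ^d}\qquad\text{for all }t\ge0.
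\]
Moreover, with probability at least $1-e^{-cJ^d}$, the chain started from $\nu$ satisfies $\|V-V_0\|_{C^2}\le1$ during its first $n$ iterations.
\item[(ii)] There is a probability measure $\nu\le2\Pi_n$ such that
\[
\|\nu G^t-\Pi_n\|_\TV\ge c\,e^{-Ct/J^2}\qquad\text{for all }t\ge0.
\]
Moreover, there is a bounded function of one Fourier coefficient of $V$ whose autocorrelation at every lag $t$ in the stationary chain is at least $e^{-Ct/J^2}$.
\end{itemize}
\end{theorem}

Fix $a>0$. By part (i), an error $n^{-a}$ is reached after a multiple of
\[
J^2\log n=n^{2/(2\alpha+d)}\log n
\]
iterations. By part (ii), this order is needed even for some starting laws whose density relative to the posterior is at most $2$. Part (ii) also shows that, for some functions of $V$, a stationary run yields only one effective sample per $J^2$ iterations.

The constants do not depend on $K$. Adding basis functions beyond frequency $J$ therefore makes an iteration more expensive, but does not change the order of the number of iterations.

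\section{Examples of concrete implementations}\label{sec:ex}

\begin{ex}[A pilot estimator]\label{ex:pilot}
Let
\[
\hat\mu=1+\sum_{0<|k|\le J}\Bigl(\frac1n\sum_{i=1}^ne_k(X_{i\Delta})\Bigr)e_k.
\]
Put $\hat V=(\frac12\log\hat\mu)_{\le J}$ if $\hat\mu>0$, and $\hat V=0$ otherwise. By Lemma~\ref{lem:conc} below, each empirical coefficient has variance $O(1/n)$. Since $\mu_{V_0}\in H^\alpha$, we get
\[
\E_0\|\hat\mu-\mu_{V_0}\|_2^2\le C(J^d/n+J^{-2\alpha})\le CJ^{-2\alpha},\qquad
\|\hat\mu-\mu_{V_0}\|_\infty=O_{\PP_0}(J^{d/2-\alpha}).
\]
The logarithm is Lipschitz away from zero, and $V_0-\frac12\log\mu_{V_0}$ is constant. Hence $\hat V$ is a pilot estimator. This remains true if the Fourier coefficients of $\log\hat\mu$ are computed by Riemann sums with sufficiently, but polynomially, many points.
\end{ex}

\begin{ex}[Metropolis updates of the bridges]
In practice, step (i) is often replaced by independence Metropolis--Hastings updates with Brownian bridge proposals, as in~\cite{RS}. If $\|V-V_0\|_{C^2}\le1$, then $\dd T_V^{x,y}/\dd\mathbb W^{x,y}\le C$. After $r$ updates, a segment is therefore within $(1-1/C)^r$ of an exact draw in total variation. With $r$ a large multiple of $\log n$, the first $n$ iterations can be coupled with those of the exact sampler up to an error $n^{-a}$. So the bound in Theorem~\ref{thm:main}(i) holds for this version for $t\le n$, with $n^{-a}$ added.
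\end{ex}

In the next result, an operation means an arithmetic operation or comparison of real numbers, the evaluation of an elementary function, or a uniform or normal draw.

\begin{cor}
In the setting of Theorem~\ref{thm:main}, let $K\le n$ and $a>0$. There is an algorithm that uses a number of operations polynomial in $n$ and whose output has, with $\PP_0$-probability tending to one, a law within $n^{-a}$ of $\Pi_n$ in total variation.
\end{cor}

\begin{proof}
Start from $\nu_n$, with the pilot estimator of Example~\ref{ex:pilot}, and run $\lceil J^2\log^2n\rceil$ iterations. By Theorem~\ref{thm:main}(i), the exact chain then has an error smaller than any power of $n$. Up to a probability of that size, it also stays in the set $\|V-V_0\|_{C^2}\le1$.

On this set, evaluation of $q_V$ on a grid of polynomial size gives a bound $M\ge\|q_V\|_\infty$ with $M\le C$. The algorithm of Beskos \textit{et al.}~\cite{BPRF} proposes a Brownian bridge and, by Poisson thinning, accepts it with probability $\exp(-\int_0^\Delta(q_V+M)(B_t)\dd t)\ge e^{-2M\Delta}$. It yields an exact draw from $T_V^{x,y}$ at $m$ equally spaced times, at an expected cost polynomial in $n$ and $m$.

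Replace the integrals in \eqref{eq:Q} by Riemann sums over these times. The expected errors in the entries of $Q$ and $v$ are at most $n^Cm^{-1/2}$. The entries are at most $n^C$, and both versions of $Q$ dominate the identity matrix. So the expected total variation distance between the two Gaussian laws in step (ii) is at most $n^{C'}m^{-1/2}$. Take $m$ to be a large power of $n$, and stop the run if it exceeds a large polynomial budget. By coupling and Markov's inequality, the total error is at most $n^{-a}$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:pf1}

By rescaling the norm we may take $\kappa=1$. We may also assume that $\KL(\nu,\pi)<\infty$.

We use Talagrand's inequality: if $\pi'$ is $s$-strongly log-concave, then the quadratic Wasserstein distance satisfies $W_2^2(\nu',\pi')\le(2/s)\KL(\nu',\pi')$ for all $\nu'$, see Bobkov and Ledoux~\cite{BL}. Let $S$ be a kernel that satisfies \eqref{eq:channel} with a constant $\lambda$ in place of $\Lambda$. Joint convexity of $\KL$, applied to an optimal coupling, gives
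\begin{equation}\label{eq:T2}
\KL(\nu'S,\pi'S)\le\frac\lambda2W_2^2(\nu',\pi')\le\frac\lambda s\KL(\nu',\pi').
\end{equation}

To make $s$ large we introduce auxiliary observations. Given $\theta$, let $x\sim T_\theta$ and $Y_1,\ldots,Y_m\sim N(\theta,\varepsilon^{-1}I)$ be independent, where $\varepsilon=(2\Lambda-1)/m<1$. For a subcollection $\mathcal Y$ of these variables, let $\nu_{\mathcal Y}$ and $\pi_{\mathcal Y}$ be the conditional laws of $\theta$ given $\mathcal Y$ when $\theta\sim\nu$ and $\theta\sim\pi$, respectively. Put
\[
H(\mathcal Y)=\E_\nu\KL(\nu_{\mathcal Y},\pi_{\mathcal Y}),
\]
so that $H(\varnothing)=\KL(\nu,\pi)$. Suppose that a further variable $y$, with kernel $S$, is added to $\mathcal Y$. The chain rule for relative entropy gives
\begin{equation}\label{eq:chain}
H(\mathcal Y)-H(\mathcal Y,y)=\E_\nu\KL(\nu_{\mathcal Y}S,\pi_{\mathcal Y}S)\ge0.
\end{equation}

Given $Y_1,\ldots,Y_j$, the conditional law under $\pi$ is $(1+j\varepsilon)$-strongly log-concave. The kernel of $Y_{j+1}$ satisfies \eqref{eq:channel} with constant $\varepsilon$. Hence \eqref{eq:T2} and \eqref{eq:chain} yield
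\[
H(Y_1,\ldots,Y_m)\ge\prod_{j=0}^{m-1}\Bigl(1-\frac{\varepsilon}{1+j\varepsilon}\Bigr)\KL(\nu,\pi)
=\frac{1-\varepsilon}{2\Lambda-\varepsilon}\KL(\nu,\pi).
\]
Given all the $Y_j$, the conditional law is $2\Lambda$-strongly log-concave. The same two displays, now with $S=T$, show that
\[
H(x)\ge H(Y_1,\ldots,Y_m,x)\ge\tfrac12H(Y_1,\ldots,Y_m).
\]
Letting $m\to\infty$, we obtain $H(x)\ge\KL(\nu,\pi)/(4\Lambda)$. Finally, the data processing inequality and \eqref{eq:chain} give
\[
\KL(\nu G,\pi)\le\KL(\nu T,\pi T)=\KL(\nu,\pi)-H(x).
\]
This proves the theorem.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf2}

By \eqref{eq:alpha} we can fix $b$ and $\eta\in(0,1)$ such that
\begin{equation}\label{eq:b}
d/2<b<\alpha/2,\qquad 2b+2<\alpha+d/2,\qquad 2+\eta<\alpha-d/2.
\end{equation}
Then also $b+2<\alpha$ and $b<\alpha-d/2$. Recall that $n=J^{2\alpha+d}$. On functions with mean zero we use the two norms
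\[
\|h\|_n^2=n\sum_k\bigl(1+(|k|/J)^{2\alpha}\bigr)h_k^2,\qquad
|h|_n^2=n\sum_k\bigl(1+(|k|/J)^{2b}\bigr)h_k^2.
\]
Note that $\|h\|_n^2=n\|h\|_2^2+J^d\|h\|_{H^\alpha}^2$. We have $|h|_n^2\le2\|h\|_n^2$ and
\begin{equation}\label{eq:interp}
n\|h\|_{H^b}^2\le J^{2b}|h|_n^2,\qquad n\|h\|_{H^r}^2\le J^{2r}\|h\|_n^2\quad(0\le r\le\alpha).
\end{equation}
The first norm describes the curvature of the log posterior. The second is needed because draws from the posterior are not small in the first when $K$ is large. For $R>0$ define the convex set
\[
B_R=\Bigl\{h\in H^\alpha:\ \int h=0,\ \|h\|_{C^2}\le1,\ |h|_n\le RJ^{d/2}\Bigr\}.
\]

We begin with standard concentration bounds. For a bounded function $F$ on $\T^d\times\T^d$, write $\E_VF=\iint\mu_V(x)p_V(x,y)F(x,y)\,\dd x\,\dd y$ and
\[
S_n(F)=\sum_{i=1}^n\bigl(F(X_{(i-1)\Delta},X_{i\Delta})-\E_VF\bigr).
\]

\begin{lem}\label{lem:conc}
Let the chain have transition density $p_V$ and any initial law. The following hold uniformly for $V$ in a bounded subset of $C^2$.
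\begin{itemize}
\item[(i)] $S_n(F)$ has sub-Gaussian norm at most $C\sqrt n\|F\|_\infty$. Consequently, $\E\sup_{F\in\mathcal F}|S_n(F)|=O(\sqrt n)$ for every bounded class $\mathcal F$ whose $\epsilon$-entropy in the uniform norm is $O(\epsilon^{-\gamma})$ with $\gamma<2$.
\item[(ii)] If $F(x,y)=f(y)$, with $\|f\|_\infty$ bounded and $n\|f\|_2$ sufficiently large, then
\[
\PP\bigl(|S_n(F)|\ge n\|f\|_2^2/4\bigr)\le2e^{-cn\|f\|_2^2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be the transition operator and $\bar F(x)=\int p_V(x,y)F(x,y)\dd y-\E_VF$. Since $p_V\ge c$, the series $g=\sum_{j\ge0}P^j\bar F$ converges, and $\|g\|_\infty\le C\|\bar F\|_\infty$. The variables
\[
F(X_{(i-1)\Delta},X_{i\Delta})-\E_VF+g(X_{i\Delta})-g(X_{(i-1)\Delta})
\]
are martingale differences bounded by $C\|F\|_\infty$. Their sum differs from $S_n(F)$ by at most $2\|g\|_\infty$. Azuma's inequality and Dudley's entropy bound give (i). In case (ii), the bound $p_V\le C$ shows that $\|g\|_\infty\le C\|f\|_2$ and that the conditional variances are at most $C\|f\|_2^2$. Now apply Bernstein's inequality for martingales.
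\end{proof}

The unit ball of $H^b$ has entropy $O(\epsilon^{-d/b})$ in the uniform norm (Gin\'e and Nickl~\cite{GN}, Section~4.3), and $d/b<2$. The next lemma bounds the observed and the missing information.

\begin{lem}\label{lem:local}
There are $c,C>0$ such that, for every fixed $R$, the following holds with $\PP_0$-probability tending to one. For all $V,V'\in V_0+B_R$ and all $h\in H^\alpha$ with mean zero,
\begin{gather}
|D^2\ell_n(V)[h,h]|\le C|h|_n^2,\label{eq:upper}\\
-D^2\ell_n(V)[h,h]+J^d\|h\|_{H^\alpha}^2\ge c\|h\|_n^2,\label{eq:lower}\\
\KL(T_V,T_{V'})\le CJ^2\|V-V'\|_n^2.\label{eq:missing}
\end{gather}
\end{lem}

\begin{proof}
Since $\int D^2p_V(x,y)[h,h]\,\dd y=0$, we have
\[
-\E_{V_0}D^2\log p_V[h,h]=\E_{V_0}\bigl(D\log p_V[h]\bigr)^2
-\iint\mu_{V_0}(x)\Bigl(\frac{p_{V_0}}{p_V}-1\Bigr)D^2p_V[h,h]\,\dd x\,\dd y.
\]
By Lemma~\ref{lem:p}(ii), the first term lies between $c\|h\|_2^2$ and $C\|h\|_2^2$. By both parts of that lemma and \eqref{eq:interp}, the second term is bounded in absolute value by
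\[
C\|V-V_0\|_2\|h\|_\infty^2\le CRJ^{-\alpha}\|h\|_{H^b}^2\le CRJ^{2b-\alpha}|h|_n^2/n.
\]

For large $n$, the set $B_R$ lies in the unit ball of $H^b$. Consider the functions $D^2\log p_V[h,h]$ with $\|V-V_0\|_{C^2}\le1$, $\|V-V_0\|_{H^b}\le1$ and $\|h\|_{H^b}\le1$. By Lemma~\ref{lem:p}(i), they are Lipschitz in $(V,h)$ for the uniform norms. So Lemma~\ref{lem:conc}(i) applies. Uniformly in $V$ and $h$, the difference between $D^2\ell_n(V)[h,h]$ and its expectation is at most
\[
O_{\PP_0}(\sqrt n)\|h\|_{H^b}^2\le O_{\PP_0}(J^{2b-\alpha-d/2})|h|_n^2.
\]
In view of \eqref{eq:b} we conclude that
\[
cn\|h\|_2^2-o_{\PP_0}(1)|h|_n^2\le-D^2\ell_n(V)[h,h]\le Cn\|h\|_2^2+o_{\PP_0}(1)|h|_n^2.
\]
This gives \eqref{eq:upper} and \eqref{eq:lower}.

For \eqref{eq:missing}, put $h=V'-V$ and
\[
I=\int_0^\Delta(q_{V'}-q_V)(B_t)\,\dd t,\qquad
q_{V'}-q_V=\tfrac12\nabla^2h+\tfrac12\nabla(V+V')\cdot\nabla h.
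\]
Then $|I|\le C$. With expectations taken under $T_V^{x,y}$,
\[
\KL(T_V^{x,y},T_{V'}^{x,y})=\E I+\log\E e^{-I}\le\E(e^{-I}-1+I)\le C\,\E I^2\le CF_h(x,y),
\]
where
\[
F_h(x,y)=\int\Bigl[\Bigl(\int_0^\Delta\nabla^2h(B_t)\dd t\Bigr)^2+\int_0^\Delta|\nabla h(B_t)|^2\dd t\Bigr]\dd\mathbb W^{x,y}.
\]
Since $\mu_{V_0}p_{V_0}\le C\phi$, we can bound $\E_{V_0}F_h$ by a computation for stationary Brownian motion:
\[
\E_{V_0}F_h\le C\sum_k|k|^4h_k^2\int_0^\Delta\!\!\int_0^\Delta e^{-2\pi^2|k|^2|t-s|}\dd s\,\dd t+C\|h\|_{H^1}^2\le C\|h\|_{H^1}^2.
\]
On the unit ball of $H^{b+2}$, the function $F_h$ is Lipschitz in $\nabla^2h$ for the uniform norms. Indeed, $\|\nabla u\|_\infty\le C\|\nabla^2u\|_\infty$ on the torus. Lemma~\ref{lem:conc}(i) and \eqref{eq:interp} therefore give, uniformly in $h$,
\[
\KL(T_V,T_{V'})\le Cn\|h\|_{H^1}^2+O_{\PP_0}(\sqrt n)\|h\|_{H^{b+2}}^2
\le J^2\bigl(C+O_{\PP_0}(J^{2b+2-\alpha-d/2})\bigr)\|h\|_n^2.
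\]
The last exponent is negative by \eqref{eq:b}.
\end{proof}

We now show that the posterior mass outside $V_0+B_R$ is so small that the chain started from $\nu_n$ does not find it. Put
\[
\Omega=(V_0+B_R)\cap E_K,\qquad\Omega'=(V_0+\tfrac12B_R)\cap E_K.
\]

\begin{lem}\label{lem:start}
There is a $c>0$ with the following property. For every $\delta>0$ there exist $A,R\ge2$ such that, for large $n$ and with $\PP_0$-probability at least $1-\delta$, there is a probability measure $\tilde\nu$ on $\Omega$ with
\[
\|\nu_n-\tilde\nu\|_\TV\le e^{-cJ^d},\qquad\tilde\nu\le e^{AJ^d}\Pi_n,\qquad
\Pi_n(E_K\setminus\Omega')\le e^{-(A+1)J^d}.
\]
\end{lem}

\begin{proof}
\emph{The initial law.} The variables $D\ell_n(V_0)[e_k]$ are martingales at time $n$, with variance at most $Cn$ by Lemma~\ref{lem:p}(ii). Hence
\[
\E_0\sum_{k\ne0}\frac{(D\ell_n(V_0)[e_k])^2}{|e_k|_n^2}\le C\sum_k\frac1{1+(|k|/J)^{2b}}\le CJ^d.
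\]
Since $\hat V\in E_J$ and $V_0\in H^\alpha$, we also have $\|\hat V-V_0\|_n=O_{\PP_0}(J^{d/2})$. By \eqref{eq:interp} with $2+d/2<r<\alpha$, this implies $\|\hat V-V_0\|_{C^2}=o_{\PP_0}(1)$. So there is an $A_0$ such that, with probability at least $1-\delta/2$,
\[
\|\hat V\|_{H^\alpha}\le A_0,\quad|\hat V-V_0|_n\le A_0J^{d/2},\quad\|\hat V-V_0\|_{C^2}\le\tfrac12,\quad
|D\ell_n(V_0)[h]|\le A_0J^{d/2}|h|_n\ \text{ for all }h.
\]
Below, $R_0$ and $A_1,A_2,A_3$ depend on $A_0$.

The untruncated series $\sum_{k\neq0}|k|^{-\alpha}\xi_ke_k$ belongs to $C^{2+\eta}$. Truncating it or shrinking its coefficients does not increase its expected norm. Hence $\E\|Z\|_{C^2}\le CJ^{-d/2}$. Since $b<\alpha-d/2$, we also have $\E|Z|_n^2\le CJ^d$. Finally, $\langle Z,\hat V\rangle_{H^\alpha}$ has variance at most $J^{-d}\|\hat V\|_{H^\alpha}^2$. By Gaussian concentration, for a suitable $C$ the set
\[
\mathcal A=\bigl\{\hat V+z:\ z\in E_K,\ \|z\|_{C^2}\le\tfrac12,\ |z|_n\le CJ^{d/2},\ \langle z,\hat V\rangle_{H^\alpha}\le\|\hat V\|_{H^\alpha}\bigr\}
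\]
has $\nu_n$-measure at least $1-e^{-cJ^d}$. It is contained in $V_0+B_{R_0}$ for some $R_0$. On $\mathcal A$,
\[
\log\frac{\dd\nu_n}{\dd\Pi}(\hat V+z)=\frac12\sum_{0<|k|\le K}\log\bigl(1+(J/|k|)^{2\alpha}\bigr)-\frac n2\|z\|_2^2
+J^d\langle z,\hat V\rangle_{H^\alpha}+\frac{J^d}2\|\hat V\|_{H^\alpha}^2\le A_1J^d.
\]

Let $\mathcal L_n(V)=\exp(\ell_n(V)-\ell_n(V_0))$. Taylor's formula and \eqref{eq:upper} give $\mathcal L_n\ge e^{-A_2J^d}$ on $\mathcal A$. So $\mathcal L_n\,\dd\Pi\ge e^{-A_3J^d}\dd\nu_n$ on $\mathcal A$. Also $\E_0\int\mathcal L_n\dd\Pi=1$. Outside a further event of vanishing probability, it follows that
\begin{equation}\label{eq:evidence}
\tfrac12e^{-A_3J^d}\le\int\mathcal L_n\,\dd\Pi\le e^{J^d}.
\end{equation}
Thus $\tilde\nu=\nu_n(\cdot\,|\mathcal A)$ has the first two properties, with $A=A_3+2$, for every $R\ge R_0$.

\emph{The tails.} We use the usual testing argument, cf.\ Ghosal and van der Vaart~\cite{GV}, Chapter~8. Let
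\[
\mathcal S=\bigl\{V\in E_K:\ \|V\|_{C^{2+\eta}}\le R_1,\ |V_{>J}|_n\le R_1J^{d/2}\bigr\}.
\]
Under the prior, $\E\|V\|_{C^{2+\eta}}\le CJ^{-d/2}$ and $\E|V_{>J}|_n^2\le CJ^d$. Gaussian concentration gives $\Pi(\mathcal S^c)\le e^{-cR_1^2J^d}$ for large $R_1$. Given $A'>0$, fix $R_1$ so that this is at most $e^{-A'J^d}$. In the rest of the proof, constants may depend on $R_1$.

On $\mathcal S\cup\{V_0\}$ the distances $\|\mu_V-\mu_{V'}\|_2$ and $\|V-V'\|_2$ are comparable. For $V_1\in\mathcal S$ put $f=\mu_{V_1}-\mu_{V_0}$, and reject $V_0$ if
\[
\frac1n\sum_{i=1}^nf(X_{i\Delta})>\int f\mu_{V_0}+\frac12\|f\|_2^2.
\]
Let $\|V_1-V_0\|_2\ge\rho\ge J^{-\alpha}$. There is a constant $c_1>0$ such that $\|\mu_V-\mu_{V_1}\|_2\le\|f\|_2/4$ for all $V\in\mathcal S$ with $\|V-V_1\|_2\le c_1\rho$. By Lemma~\ref{lem:conc}(ii), the test has error probabilities at most $2e^{-cn\rho^2}$ under $V_0$ and under each such $V$.

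Every $V\in\mathcal S$ satisfies $\|V_{>J}\|_2\le R_1J^{-\alpha}$, and $\dim E_J\le CJ^d$. So if $R_2$ is large and $\rho=2^iR_2J^{-\alpha}$ with $i\ge0$, the shell $\{V\in\mathcal S:\rho<\|V-V_0\|_2\le2\rho\}$ is covered by $e^{CJ^d}$ balls of radius $c_1\rho$ with centres in the shell. Here $C$ does not depend on $R_2$. Let $\varphi_n$ be the maximum of the corresponding tests over all balls and all $i$. Recall that $nJ^{-2\alpha}=J^d$. For large $R_2$ we get $\E_0\varphi_n\to0$ and
\[
\E_0\,\mathcal L_n(V)(1-\varphi_n)\le e^{-A'J^d}\qquad\text{if }V\in\mathcal S\text{ and }\|V-V_0\|_2>R_2J^{-\alpha}.
\]

The remaining elements of $\mathcal S$ belong to $\Omega'$ if $R$ and $n$ are large. Indeed, they satisfy
\[
|V-V_0|_n\le\sqrt{2n}\,\|V-V_0\|_2+|V_{>J}|_n+|(V_0)_{>J}|_n\le\tfrac12RJ^{d/2},
\]
and $\|V-V_0\|_{C^2}\to0$ uniformly by interpolation between $L^2$ and $C^{2+\eta}$. Therefore
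\[
\E_0(1-\varphi_n)\int_{E_K\setminus\Omega'}\mathcal L_n\,\dd\Pi\le2e^{-A'J^d}.
\]
For $A'=A+A_3+3$, the third property follows from Markov's inequality and \eqref{eq:evidence}.
\end{proof}

We proceed with the proof of the theorem. Fix $\delta>0$ and work on the events of Lemmas~\ref{lem:local} and~\ref{lem:start}. The final constants will not depend on $\delta$, so that the conclusions hold with probability tending to one.

\begin{proof}[Proof of part (i)]
If $\nu=\nu_n$, take $\tilde\nu$ from Lemma~\ref{lem:start}. If $\nu\le2\Pi_n$, then $\tilde\nu=\nu(\cdot\,|\Omega)$ has the same properties.

Let $\pi=\Pi_n(\cdot\,|\Omega)$, and let $G_\Omega$ be the data augmentation kernel of $(\pi,T)$. The set $\Omega$ is convex. By \eqref{eq:lower} and \eqref{eq:missing}, Theorem~\ref{thm:general} applies on $(E_K,\|\cdot\|_n)$ with $\kappa=c$ and $\Lambda=CJ^2$. Since $\KL(\tilde\nu,\pi)\le AJ^d$, Pinsker's inequality gives, for large $n$,
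\[
\|\tilde\nu G_\Omega^t-\pi\|_\TV\le\sqrt{AJ^d}\,e^{-ct/J^2}\le J^de^{-ct/J^2}.
\]

The kernel $G_\Omega$ is obtained from $G$ by repeating the Gaussian draw in step (ii) until it falls in $\Omega$. The two chains can thus be coupled so that they agree until the $G$-chain leaves $\Omega$. By invariance of $\Pi_n$ we have $\tilde\nu G^j\le e^{AJ^d}\Pi_n$ for every $j$. The probability of leaving $\Omega$ within $t$ steps is therefore at most
\[
te^{AJ^d}\Pi_n(E_K\setminus\Omega)\le te^{-J^d}.
\]
This proves the last assertion of (i). It also gives
\[
\|\nu G^t-\Pi_n\|_\TV\le e^{-cJ^d}+te^{-J^d}+J^de^{-ct/J^2}+e^{-J^d}.
\]
After decreasing $c$, this is the required bound for $t\le n$. For $t>n$, use that the left-hand side is nonincreasing in $t$ and that $n/J^2\ge J^{d+2}$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Choose $k$ with $J/2\le|k|\le J$. Put $g(V)=\sqrt n\,V_k$, let $m$ be a median of $g$ under $\Pi_n$, and let $f$ be $g-m$ truncated to $[-1,1]$. We show that $f$ has a posterior variance of order one, but changes very little in one iteration.

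Let $\varpi$ be the Lebesgue density of $\Pi_n$ and $u=e_k/\sqrt n$. For large $n$ and $V\in\Omega'$, the segment from $V-u$ to $V+u$ lies in $\Omega$. By \eqref{eq:upper}, the second derivative of $\log\varpi$ in the direction $u$ is bounded by $C$ on this segment. Hence
\[
\varpi(V+u)+\varpi(V-u)\ge2\sqrt{\varpi(V+u)\varpi(V-u)}\ge c\,\varpi(V).
\]
Integrating over the $V\in\Omega'$ with $|g-m|\le1/3$ gives
\[
\Pi_n(|g-m|\ge2/3)\ge c\bigl(\Pi_n(|g-m|\le1/3)-o(1)\bigr).
\]
So $\Pi_n(|g-m|>1/3)\ge c$. Since $0$ is a median of $f$, we conclude that
\begin{equation}\label{eq:var}
\Var_{\Pi_n}f\ge\tfrac12\int f^2\,\dd\Pi_n\ge c.
\end{equation}

Now draw $V\sim\Pi_n$ and a path $X\sim T_V$. The operator $G$ on $L^2(\Pi_n)$ is a conditional expectation followed by its adjoint. So it is self-adjoint with $0\le G\le I$, and
\begin{equation}\label{eq:dirichlet}
\langle f,(I-G)f\rangle=\E\Var(f|X)\le\E\min\bigl(1,\,n\Var(V_k|X)\bigr).
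\end{equation}

Given $V\in\Omega$, the $n$ segments of $X$ are independent. The expected occupation measure of each segment dominates $c$ times Lebesgue measure. This is because $\dd T_V^{x,y}/\dd\mathbb W^{x,y}\ge c$, and the Brownian bridge has a density bounded away from zero at times in $[\Delta/3,2\Delta/3]$. Let $\zeta$ be the occupation measure of $X$ minus its expectation given $V$. It is a sum of $n$ independent, centred and uniformly bounded elements of $H^{-b}$. By the bounded differences inequality, $\|\zeta\|_{H^{-b}}\le C\sqrt{n\log n}$ with probability at least $1-1/n$.

The space $H^b$ is an algebra. On this event we therefore have, for all $h\in E_K$,
\begin{align*}
Q(h)&\ge J^d\|h\|_{H^\alpha}^2+cn\|h\|_{H^1}^2-C\sqrt{n\log n}\,\|h\|_{H^{b+1}}^2\\
&\ge J^d\|h\|_{H^\alpha}^2+cn\|h\|_{H^1}^2-CJ^{2b+2-\alpha-d/2}\sqrt{\log n}\,\|h\|_n^2 .
\end{align*}
The first two terms together dominate $c\|h\|_n^2$, so by \eqref{eq:b} they absorb the last one for large $n$. Thus $Q(h)\ge cn\|h\|_{H^1}^2\ge cnJ^2h_k^2$, and
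\[
\Var(V_k|X)=\sup_{h\ne0}\frac{h_k^2}{Q(h)}\le\frac{C}{nJ^2}.
\]
Hence \eqref{eq:dirichlet} is at most $CJ^{-2}+1/n+\Pi_n(E_K\setminus\Omega)\le C'J^{-2}$.

Let $\bar f=f-\int f\,\dd\Pi_n$. By the spectral theorem, Jensen's inequality and \eqref{eq:var},
\[
\frac{\langle\bar f,G^t\bar f\rangle}{\Var_{\Pi_n}f}\ge\Bigl(1-\frac{\langle f,(I-G)f\rangle}{\Var_{\Pi_n}f}\Bigr)^t\ge e^{-Ct/J^2}.
\]
This is the statement about the autocorrelation. Since $|\bar f|\le2$, the measure $\nu=(1+\bar f/2)\Pi_n$ is a probability measure with $\nu\le2\Pi_n$. It satisfies
\[
\int\bar f\,\dd(\nu G^t-\Pi_n)=\tfrac12\langle\bar f,G^t\bar f\rangle\ge c\,e^{-Ct/J^2},
\]
which gives the lower bound in total variation.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that data augmentation computes the nonparametric posterior for a discretely observed reversible diffusion in polynomial time, and we have found the exact order of the number of iterations. The slowdown by the factor $J^2$ comes from conditioning on the whole path. It is present with exact bridge draws, so more accurate bridge simulation does not remove it.

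Our upper bound concerns the initialization of Definition~\ref{df:start} and other warm starts. It says nothing about arbitrary starting points. We do not know whether the likelihood has spurious local maxima far from $V_0$. In other nonlinear models, cold starts are known to fail~\cite{BMNW}.

We have also assumed a compact state space, a gradient drift, a known diffusion coefficient and a prior tuned to the smoothness of $V_0$. Theorem~\ref{thm:general} needs none of these assumptions. In other models the task is to prove the analogues of Lemmas~\ref{lem:local} and~\ref{lem:start}.

\appendix
\section{Appendix: Dependence of the transition density on the potential}

The point of the following lemma is that no derivatives of $h$ appear in the bounds. Part (i) is related to the stability of heat kernel bounds under complex perturbations, see Auscher~\cite{Aus}. The upper bound in part (ii) adapts an argument of Nickl~\cite{N}.

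\begin{lem}\label{lem:p}
The following bounds hold uniformly for $V$ in a bounded subset of $C^2$.
\begin{itemize}
\item[(i)] For $j=1,2,3$, the uniform norms of $D^jp_V[h_1,\ldots,h_j]$ and $D^j\log p_V[h_1,\ldots,h_j]$ are at most $C\prod_i\|h_i\|_\infty$.
\item[(ii)] If $\int h=0$, then $c\|h\|_2\le\|Dp_V[h]\|_{L^2(\T^d\times\T^d)}\le C\|h\|_2$. In particular, $\|p_V-p_{V'}\|_2\le C\|V-V'\|_2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For real $h\in C^2$ and $w=e^{2h}-1$, we have $(1+w)(z-L_{V+h})=M(z,w)$, where
\[
M(z,w)u=z(1+w)u-\tfrac12\operatorname{div}\bigl((1+w)\nabla u\bigr)-(1+w)\nabla V\cdot\nabla u.
\]
This operator makes sense for every complex $w\in L^\infty$. For $1<r<\infty$ and $|z|\ge1$, equip $W^{1,r}$ and $W^{-1,r}$ with the norms
\[
\|\nabla u\|_r+|z|^{1/2}\|u\|_r,\qquad
\inf\bigl\{\|F\|_r+|z|^{-1/2}\|f_0\|_r:\ f=\operatorname{div}F+f_0\bigr\}.
\]
By the periodic Mikhlin multiplier theorem, $(z-\frac12\nabla^2)^{-1}:W^{-1,r}\to W^{1,r}$ is bounded in these norms, uniformly for $|\arg z|\le3\pi/4$. For $\|w\|_\infty\le1$, the difference $M(z,w)-(z-\frac12\nabla^2)$ has norm at most $C(\|w\|_\infty+|z|^{-1/2})$.

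Let $\mathcal C$ be the upward oriented contour $\{z_0+se^{\pm3\pi i/4}:s\ge0\}$, with $z_0>0$ large. For small $\|w\|_\infty$, a Neumann series shows that $M(z,w)^{-1}:W^{-1,r}\to W^{1,r}$ exists on $\mathcal C$, is uniformly bounded and is analytic in $w$.

Choose exponents $1<r_1<\cdots<r_N$ such that $L^1\subset W^{-1,r_1}$, $W^{1,r_j}\subset L^{r_{j+1}}$ and $r_N>d$. Put
\[
S(w)f=\frac1{2\pi i}\int_{\mathcal C}e^{z\Delta/N}M(z,w)^{-1}\bigl((1+w)f\bigr)\,\dd z.
\]
This is bounded and analytic in $w$ as an operator $L^1\to W^{1,r_1}$ and as an operator $L^{r_j}\to W^{1,r_j}$. So $S(w)^N$ is bounded and analytic as an operator $L^1\to L^\infty$, that is, as a bounded kernel. For real $h\in C^2$ we have $S(w)^N=\exp(\Delta L_{V+h})$.

Hence $h\mapsto p_{V+h}$ extends to a bounded analytic map from a ball of fixed radius in complex $L^\infty(\T^d)$ into $L^\infty(\T^d\times\T^d)$. Cauchy's estimates give the bounds for $p_V$. Those for $\log p_V$ follow from $p_V\ge c$.

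(ii) By (i) and density we may assume that $h\in C^2$. Write $p_V(x,y)=e^{V(y)-V(x)}k_V(x,y)$, where $k_V$ is the kernel of $e^{\Delta H}$ and $H=\frac12\nabla^2-q_V$. For the upper bound it suffices to treat $Dk_V[h]$.

Let $-H\psi_j=\lambda_j\psi_j$ be an orthonormal eigenbasis of $L^2(\T^d)$, with $0=\lambda_0\le\lambda_1\le\cdots$. By the min-max principle, $\lambda_j\ge cj^{2/d}-C$. Since $Dq_V[h]=L_Vh$, Duhamel's formula shows that $Dk_V[h]$ has the coefficients
\[
-\langle\psi_l,\psi_jL_Vh\rangle\int_0^\Delta e^{-t\lambda_l-(\Delta-t)\lambda_j}\,\dd t.
\]
These are symmetric in $j$ and $l$. For $\lambda_j\le\lambda_l$ the integral is at most $Ce^{-\Delta\lambda_j/2}/(1+\lambda_l)$. Hence
\[
\|Dk_V[h]\|_2^2\le C\sum_je^{-\Delta\lambda_j}\bigl\|(1-H)^{-1}(\psi_jL_Vh)\bigr\|_2^2.
\]
If $u=(1-H)^{-1}g$ with $\|g\|_2=1$, then $\|u\|_{H^2}\le C$, and
\[
|\langle\psi_jL_Vh,u\rangle|=\bigl|\bigl\langle h,\tfrac12\nabla^2(\psi_ju)-\operatorname{div}(\psi_ju\nabla V)\bigr\rangle\bigr|
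\le C\|h\|_2\bigl(\|\psi_j\|_{C^1}+\|\nabla^2\psi_j\|_\infty\bigr).
\]
The kernel of $e^{\Delta H/4}$ is bounded, so $\|\psi_j\|_\infty\le Ce^{\Delta\lambda_j/4}$. Moreover, $\nabla^2\psi_j=2(q_V-\lambda_j)\psi_j$ and $\|\nabla\psi_j\|_\infty\le C\|\nabla^2\psi_j\|_\infty$. It follows that
\[
\|Dk_V[h]\|_2^2\le C\|h\|_2^2\sum_j(1+\lambda_j)^2e^{-\Delta\lambda_j/2}\le C\|h\|_2^2.
\]

For the lower bound, let $P$ be the transition operator and $\bar h=h-\int h\mu_V$. Then $D\mu_V[h]=2\bar h\mu_V$. Differentiating the identity $\mu_V(y)=\int\mu_V(x)p_V(x,y)\dd x$ and using reversibility, we find
\[
2\mu_V(y)\,(\bar h-P\bar h)(y)=\int\mu_V(x)\,Dp_V[h](x,y)\,\dd x.
\]
Since $p_V\ge c$, the operator $P$ has a uniform spectral gap in $L^2(\mu_V)$. The left-hand side therefore has $L^2$-norm at least $c\|\bar h\|_2\ge c\|h\|_2$. The right-hand side has norm at most $C\|Dp_V[h]\|_2$.

The last assertion follows by integrating the upper bound along the segment from $V$ to $V'$.
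\end{proof}

\end{document}
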